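# Augmented complexes of partial bases of a free group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex of partial bases of $\mathbb F_n$ is the case $r=0$ of a family of complexes $\mathrm{PB}_r(\mathbb F_n)$ of dimension $n+r-1$, whose simplices may satisfy $r$ relations. We prove that $\mathrm{PB}_r(\mathbb F_n)$ is Cohen–Macaulay if and only if $r\le n-1$. We deduce that the complex of augmented frames and the poset of partial decompositions of $\mathbb F_n$ are Cohen–Macaulay.

## 1. Introduction

Let $x_1,\dots,x_n$ be a basis of the free group $\mathbb F_n$ and put $x_0=1$. An oriented simple graph on $\{0,\dots,n\}$ determines a subset of $\mathbb F_n$, with one element $x_i^{-1}x_j$ for each edge from $i$ to $j$. Let $\mathrm{PB}_r(\mathbb F_n)$ be the simplicial complex of all nonempty sets obtained in this way, from any basis and any graph with first Betti number at most $r$. Forests give exactly the partial bases, so $\mathrm{PB}_0(\mathbb F_n)$ is the complex of partial bases. The smallest new simplices are those like $\{x,y,xy\}$.

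Sadofschi Costa [SC] proved that $\mathrm{PB}_0(\mathbb F_n)$ is Cohen–Macaulay. Our main result, Corollary 6.3, extends his theorem to the largest possible range of $r$.

**Theorem.** *Let $n\ge1$ and $0\le r\le\binom n2$. The complex $\mathrm{PB}_r(\mathbb F_n)$ has dimension $n+r-1$, and it is Cohen–Macaulay if and only if $r\le n-1$.*

Thus the Cohen–Macaulay property persists from dimension $n-1$ up to $2n-2$, the virtual cohomological dimension of $\mathrm{Aut}(\mathbb F_n)$. The argument includes a new proof of the case $r=0$. If every element is identified with its inverse, the resulting complexes are spherical for *all* $r$, and the last one is contractible.

For $\mathbb Z^n$, the case $r=0$ is due to Maazen [M]. Complexes with one and two relations were shown to be Cohen–Macaulay in [CP] and [BMPSW]. For free groups, Day and Putman introduced the complex of conjugacy classes of partial bases [DP1], and later an augmentation of it [DP2]. Their connectivity conjecture for the former was proved by Brück and Piterman [BP]. We do not treat conjugacy classes here.

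The closest earlier work concerns sphere systems. Himes, Miller, Nariman and Putman [HMNP] augmented the nonseparating sphere complex of Hatcher and Vogtmann [HV] by one dimension, and Aygun and Miller [AM] constructed highly connected subcomplexes of the sphere complex in every degree. Using [AM], Brück, Miller and Piterman [BMP] proved that the poset $\mathrm{PD}(\mathbb F_n)$ of partial decompositions is spherical. We show that it is Cohen–Macaulay, which answers for this poset a question of Piterman and Welker [PW].

In Section 2 we define complexes $\mathcal A_r(F,H)\subseteq\mathcal A(F,H)$ relative to a free factor $H$, which are needed for the induction. Section 3 contains a connectivity estimate for certain complexes of graphs. These are relatives of the complex of graphs that are not 2-connected, studied in [BBLSW] and [T].

In Section 4 we prove that $\mathcal A(F,H)$ is contractible, by comparing it with a complex of sphere systems. In Section 5 we combine Sections 3 and 4 to bound the connectivity of its links.

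In Section 6 we filter by the Betti number and obtain the main theorem. Section 7 contains the two applications.

## 2. Graphic sets

### 2.1. Block graphs

Graphs are simple. A *block* is a maximal 2-connected subgraph or a bridge, and we identify it with its vertex set. Isolated vertices are not blocks. A *block graph* is a graph whose blocks are complete. The *closure* $\bar\sigma$ of a graph $\sigma$ is obtained by completing each of its blocks.

If $\tau$ is a block graph on a finite set $A$, with $c(\tau)$ components and $t(\tau)$ blocks, put
$$\rho(\tau)=2(|A|-c(\tau))-t(\tau)=\sum_{V\text{ block of }\tau}(2|V|-3).$$
For block graphs $\tau\subseteq\Delta$ on $A$ we have
$$\rho(\Delta)-\rho(\tau)=\sum_{B\text{ block of }\Delta}d_\tau(B),\qquad d_\tau(B)=2c(\tau|_B)+t(\tau|_B)-3. \tag{2.1}$$
Here $d_\tau(B)\ge0$, with equality exactly when $B$ is a block of $\tau$.

### 2.2. Definitions and notation

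Let $F$ be a finitely generated free group and $H$ a free factor of *corank* $n=\operatorname{rk}F-\operatorname{rk}H$. We will use that a free factor of $F$ contained in a subgroup $K$ is a free factor of $K$. An *$H$-basis* is a set $X=\{x_1,\dots,x_n\}$ that extends a basis of $H$ to a basis of $F$. Its subsets are *partial $H$-bases*. Replacing $x_i$ by $hx_i^{\pm1}h'$, with $h,h'\in H$, gives another $H$-basis.

The *class* of $x\in F-H$ is $[x]=[x]_H=HxH\cup Hx^{-1}H$. The class of a pair $\{gH,g'H\}$ of distinct cosets is $[g^{-1}g']$. Two pairs have the same class if and only if they lie in the same $F$-orbit. With $x_0=1$, put
$$\Delta(X)=\{[x_i^{-1}x_j]:0\le i<j\le n\}.$$

**Definition 2.1.** A set of classes is *graphic* if it is contained in some $\Delta(X)$. The complex $\mathcal A(F,H)$ has as simplices the nonempty graphic sets.

Let $\mathrm{Cay}(\sigma)$ be the graph on $F/H$ whose edges are the pairs with class in $\sigma$. Suppose $n\ge1$ and let $V=\{x_0H,\dots,x_nH\}$. Joining each $g\in F$ to the points of $gV$ gives the Bass–Serre tree of a graph of groups with two vertices, with groups $H$ and $1$, and $n+1$ edges. Hence $\mathrm{Cay}(\Delta(X))$ is a connected block graph whose blocks $gV$ are permuted freely by $F$.

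In particular, distinct pairs in $V$ have distinct classes, so any $\sigma\subseteq\Delta(X)$ can be viewed as a graph on $V$. The blocks of $\mathrm{Cay}(\sigma)$ are the translates of the blocks of this graph. Therefore the number of blocks $t(\sigma)$ and the closure $\bar\sigma$ do not depend on $X$. We call $\sigma$ *closed* if $\sigma=\bar\sigma$.

The *span* $\langle\sigma\rangle$ is the subgroup generated by $H$ and the classes in $\sigma$. By Nielsen moves, the edges of any spanning tree on $V$ give an $H$-basis. So $\langle\sigma\rangle$ is a free factor, and $\operatorname{rk}\sigma=\operatorname{rk}\langle\sigma\rangle-\operatorname{rk}H$ is the size of a spanning forest of $\sigma$. The *nullity* $\nu(\sigma)=|\sigma|-\operatorname{rk}\sigma$ is the first Betti number of the graph. We write $m(\sigma)$ for the corank of $\langle\sigma\rangle$. For closed $\sigma$,
$$2m(\sigma)+t(\sigma)=2n-\rho(\sigma). \tag{2.2}$$
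Let $\mathcal A_r(F,H)$ be the subcomplex of simplices of nullity at most $r$.

**Lemma 2.2.** *Let $\sigma$ be graphic. Choose one block of $\mathrm{Cay}(\sigma)$ in each orbit, all containing the vertex $H$, and choose a representative of each of their other vertices. These representatives are distinct and form a partial $H$-basis $Y$. Moreover $\langle\sigma\rangle=H*\langle Y\rangle$, and $\sigma\subseteq\Delta(X')$ for every $H$-basis $X'\supseteq Y$.*

*Proof.* View $\sigma$ as a graph on $V$. Each chosen block is $hx_a^{-1}B$, where $B$ is a block of this graph, $x_aH\in B$ and $h\in H$. Its representatives have the form $hx_a^{-1}x_bh_b$, with $x_bH\in B$, $b\neq a$ and $h_b\in H$. As $B$ varies, the edges $ab$ form a spanning forest of $\bar\sigma$. This proves the assertions about $Y$. The last assertion holds because all the chosen blocks lie in $\{H\}\cup\{yH:y\in Y\}$. ∎

**Lemma 2.3.** (a) *If $K\supseteq H$ is a free factor, the simplices of $\mathcal A(F,H)$ with span contained in $K$ form the complex $\mathcal A(K,H)$.*

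(b) *Let $\tau$ be graphic with span $K$. Adding $[y_1],\dots,[y_k]$ to $\tau$ gives a graphic set of size $|\tau|+k$ and nullity $\nu(\tau)$ if and only if the $y_i$ are distinct and form a partial $K$-basis.*

*Proof.* Part (a) follows from Lemma 2.2. In (b), if the nullity is unchanged, the new edges extend a spanning forest of $\tau$ to a forest, so they give a partial $K$-basis. For the converse, add the $y_i$ to the set $Y$ of Lemma 2.2. ∎

Let $\mathcal P(F,H)$ be the poset of nonempty closed graphic sets. Closure is order preserving, idempotent and increasing. Hence, for closed $\tau$,
$$\operatorname{lk}(\tau,\mathcal A(F,H))\simeq\mathcal P(F,H)_{>\tau}.$$
We use the same observation for other complexes of graphs. If $\tau$ is not closed, its link is a cone with apex any element of $\bar\tau-\tau$. The link of the empty set is the whole complex.

## 3. Graphs with separated blocks

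### 3.1. Connectivity

We write $\kappa(X)\ge d$ if $X$ is $(d-2)$-connected. Thus $\kappa\geq0$ always holds, $\kappa\ge1$ means nonempty, and $\kappa=\infty$ means contractible. We have $\kappa(X*Y)\ge\kappa(X)+\kappa(Y)$ and $\kappa(\Sigma X)\ge\kappa(X)+1$.

A complex is *$(d-1)$-spherical* if it has dimension $d-1$ and $\kappa\ge d$. It is *Cohen–Macaulay* if, in addition, the link of each simplex $\sigma$ is $(d-1-|\sigma|)$-spherical. A map is *$k$-connected* if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. We will often use the following standard fact.

(∗) If $Y$ is obtained from $X$ by attaching contractible complexes along subcomplexes with $\kappa\ge d$, then $X\to Y$ is $(d-1)$-connected.

The next lemma is a form of Quillen's fibre theorem [Q]. The proof is the mapping cylinder argument of Barmak and Minian [BM], which is also used in [SC].

**Lemma 3.1.** *Let $f\colon X\to Y$ be a map of posets with $Y$ finite dimensional, and put $f/y=f^{-1}(Y_{\le y})$. If $\kappa(f/y)+\kappa(Y_{>y})\ge d$ for all $y\in Y$, then $f$ is $(d-1)$-connected.*

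*Proof.* The non-Hausdorff mapping cylinder of $f$ is homotopy equivalent to $Y$. Build it from $X$ by adding the points of $Y$ in order of decreasing height. When $y$ is added, its link is $f/y*Y_{>y}$. Now apply (∗). ∎

A complex $X$ is an *inflation* of $Y$ (cf. [BWW]) if there is a surjection $p$ of vertex sets such that the simplices of $X$ are exactly the sets mapped bijectively onto simplices of $Y$.

**Lemma 3.2.** *An inflation $X$ of $Y$ is Cohen–Macaulay if and only if $Y$ is.*

*Proof.* The link of $\sigma$ in $X$ is an inflation of the link of $p(\sigma)$, and has the latter as a retract of the same dimension. This gives one implication. For the other, apply Lemma 3.1 to $p$ and to its restrictions to links. The fibre over a simplex with $k$ vertices is a join of $k$ nonempty sets, so it has $\kappa\ge k$. ∎

### 3.2. The estimate

Let $\tau$ be a block graph on a finite set $A$ and let $R$ be a nonempty set of its blocks. Let $\mathcal N(\tau,R)$ be the complex of those sets $\sigma$ of edges on $A$, disjoint from $\tau$, such that no block of $\tau\cup\sigma$ contains two members of $R$.

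**Lemma 3.3.** *If $\tau$ has an isolated vertex $v$, then $\mathcal N(\tau,R)$ is contractible.*

*Proof.* Let $\alpha$ be a simplex, possibly empty, with no edge at $v$. Let $\Phi(\alpha)$ be the complex of sets $N\subseteq A-v$ such that joining $v$ to $N$ extends $\alpha$ to a simplex. We can build $\mathcal N(\tau,R)$ from $\Phi(\emptyset)$ by attaching $\alpha*\Phi(\alpha)$ along $\partial\alpha*\Phi(\alpha)$, in order of increasing $|\alpha|$. So it suffices to show that each $\Phi(\alpha)$ is contractible.

Let $C$ be a component of $\tau\cup\alpha$ in $A-v$. Joining $v$ to $N\cap C$ merges exactly those blocks that contain an edge of a simple path between two points of $N\cap C$. Thus $\Phi(\alpha)$ is a join of complexes $\Phi_C$, where $N\subseteq C$ belongs to $\Phi_C$ if at most one of the merged blocks contains a member of $R$.

If $C$ has at most one block, $\Phi_C$ is a simplex. Otherwise take a leaf block $B$ with cut vertex $u$. Any simplex containing a vertex $x\in B-u$ can be enlarged by $u$: either it lies in $B$, or a path from $x$ to another of its vertices passes through $u$. So we can delete the vertices of $B-u$ one by one without changing the homotopy type. Induction on the number of blocks shows that $\Phi_C$ is contractible. ∎

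**Theorem 3.4.** *If $\tau$ has $c$ components and $w$ blocks outside $R$, then*
$$\kappa(\mathcal N(\tau,R))\ge2(c-1)+w.$$

*Proof.* We use induction on $|A|$. If $|R|=1$, the complex is the full simplex on the missing edges. It is contractible unless $\tau$ is complete, in which case the bound is $0$.

Suppose $|R|=2$ and $w=0$. By Lemma 3.3 we may assume that $A$ is the union of the two blocks. If they meet, the bound is $0$. If they are disjoint, two edges between them with a common endpoint form a simplex, so the complex is connected, as required.

In the remaining cases choose a block $V$, with $V\notin R$ if $w>0$. Then $R'=R-\{V\}$ has at least two elements. Let $p\colon A\to A'$ collapse $V$ to a point $v$. The graph $\tau'=p(\tau)$ is a block graph with $c$ components, whose blocks correspond to those of $\tau$ other than $V$.

Let $Y$ be the poset of block graphs $z\supseteq\tau'$ on $A'$ in which no block contains two members of $R'$. It has a minimum, so it is contractible. Cycles in $p(\tau\cup\sigma)$ lift to cycles in $\tau\cup\sigma$, because $V$ is complete. Hence
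$$f(\sigma)=\overline{p(\tau\cup\sigma)}$$
defines a map from the face poset of $\mathcal N(\tau,R)$ to $Y$. We check the hypothesis of Lemma 3.1 at each $z\in Y$.

We have $Y_{>z}\simeq\mathcal N(z,R_z)$, where $R_z$ is the set of blocks of $z$ that contain a member of $R'$. By induction,
$$\kappa(Y_{>z})\ge2(c(z)-1)+t(z)-|R'|. \tag{3.1}$$

For a block $B$ of $z$, let $\tilde B=p^{-1}(B)$, and let $S_B$ be the full simplex on the edges in $\tilde B$ that are missing from $\tau$. It is contractible unless $B$ is a block of $\tau'$ not containing $v$. So $\kappa(S_B)\ge d_{\tau'}(B)$ in all cases.

Call $B$ *critical* if it contains $v$ and a member $U_B$ of $R'$. For such $B$ put
$$N_B=\mathcal N(\tau|_{\tilde B},\{V,U_B\})\subseteq S_B.$$
Since $|R'|\ge2$, we have $\tilde B\ne A$. The graph $\tau|_{\tilde B}$ has as many components as $\tau'|_B$ and one more block. So induction gives $\kappa(N_B)\ge d_{\tau'}(B)$.

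Let $\sigma$ be a simplex of the join of the $S_B$. The blocks of $\tau\cup\sigma$ are those of its restrictions to the sets $\tilde B$, except that all the blocks containing $V$ are merged. There are two cases.

*Case $V\in R$.* Then $\sigma\in f/z$ if and only if its part in $S_B$ lies in $N_B$ for every critical $B$. So $f/z$ is the join of the critical $N_B$ and the other $S_B$. By (2.1),
$$\kappa(f/z)\ge\rho(z)-\rho(\tau')=2(c-c(z))+t(\tau)-1-t(z). \tag{3.2}$$
The bounds (3.1) and (3.2) add up to $2(c-1)+w$.

*Case $V\notin R$.* Now they add up to $2(c-1)+w-1$, and we must gain one. Here $\sigma\in f/z$ if and only if its part in $S_B$ lies in $N_B$ for all but at most one critical $B$.

Suppose there are $j\ge1$ critical blocks, and let $J$ be the join of their complexes $N_B$. Their contribution to $f/z$ is a union of $j$ contractible complexes, any two of which meet in $J$. This is homotopy equivalent to a wedge of $j-1$ copies of $\Sigma J$, which improves (3.2) by one.

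If no block is critical but some block $B$ contains $v$, then $f/z$ has the contractible join factor $S_B$. Finally, if $v$ is isolated in $z$, then $Y_{>z}$ is contractible by Lemma 3.3.

In both cases Lemma 3.1 gives the result. ∎

**Corollary 3.5.** *Let $\tau\subseteq\Delta$ be finite block graphs, and let $V_1\ne V_2$ be blocks of $\tau$ contained in one block $B$ of $\Delta$. Consider the poset of block graphs $\Gamma$ with $\tau\subsetneq\Gamma\subseteq\Delta$ in which $V_1$ and $V_2$ lie in different blocks. This poset has $\kappa\ge\rho(\Delta)-\rho(\tau)-1$.*

*Proof.* It is homotopy equivalent to the join of $\mathcal N(\tau|_B,\{V_1,V_2\})$ with the simplices on the missing edges of the other blocks $B'$ of $\Delta$. The first factor has $\kappa\ge d_\tau(B)-1$ by Theorem 3.4. The others have $\kappa\ge d_\tau(B')$. Apply (2.1). ∎

## 4. $\mathcal A(F,H)$ is contractible

### 4.1. Sphere systems

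Let $M$ be a connected sum of $\operatorname{rk}F\geq1$ copies of $S^1\times S^2$ with one open ball removed, and identify $F=\pi_1(M,*)$ with $*\in\partial M$. The simplices of the *sphere complex* are the isotopy classes of nonempty systems of disjoint, pairwise non-isotopic spheres, none of which bounds a ball or is boundary parallel.

For a system $s$, remove an open tubular neighbourhood of $s$ and let $M_s$ be the component containing $*$. Then $K_s=\pi_1(M_s,*)$ is a proper free factor. Let $S_K$ be the subcomplex of systems with $K_s\supseteq K$. We use three known facts.

**(S1)** $S_K$ is contractible for every proper free factor $K$ [HV, Theorem 2.1].

**(S2)** The sphere complex of a connected sum of $a\ge1$ copies of $S^1\times S^2$, with $b\ge1$ balls removed, is contractible ([H]; see [HV, Theorem 2.1 and Lemma 2.3]).

**(S3)** Let $T_s$ be the tree dual to $s$ in the universal cover, with the base vertex $o$ given by $*$. The pointed $F$-tree $(T_s,o)$ determines $s$, the stabilizer of $o$ is $K_s$, and deleting a sphere collapses an orbit of edges. The trees that occur are the nontrivial cocompact $F$-trees, without inversions and with trivial edge stabilizers, in which every vertex with trivial stabilizer has valence at least $3$, or at least $2$ if it lies in $F\cdot o$.

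Fact (S3) is the usual correspondence between sphere systems and free splittings; see [H, Appendix] and [AS]. It rests on Laudenbach's theorem [L] that homeomorphisms of $M$ fixing $\partial M$ realize $\mathrm{Aut}(F)$, and that those acting trivially on $F$ fix every system up to isotopy.

Let $N(s)$ be the closure of $M-M_s$. Let $Z_K\subseteq S_K$ consist of the systems for which every component of $N(s)$ is simply connected. Equivalently, every component of $T_s-F\cdot o$ has trivial stabilizer. This is a subcomplex.

**Lemma 4.1.** *$Z_K$ is contractible for every proper free factor $K$.*

*Proof.* For $s\in S_K-Z_K$, let $u(s)$ be the set of spheres of $s$ adjacent to $M_s$. Fix such a set $u$. The systems with $u(s)=u$ are the unions $u\cup\lambda$, where $\lambda$ is empty or a simplex of the join $\Lambda_u$ of the sphere complexes of the components of $N(u)$. Some component is not simply connected, so $\Lambda_u$ is contractible by (S2). Let $b(u)$ be the largest size of such a system.

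Let $s'\notin Z_K$ be a face of $u\cup\lambda$ that omits a sphere of $u$. That sphere lies inside $M_{s'}$, and $N(s')\subseteq N(u)$. Adding $u$ to any system $s''$ with $u(s'')=u(s')$ therefore gives a strictly larger system lying in $N(u)$. Hence $b(u(s'))<b(u)$.

So $S_K$ is built from $Z_K$ by attaching $u*\Lambda_u$ along $\partial u*\Lambda_u$, in order of increasing $b(u)$. Both complexes are contractible. Thus $Z_K\simeq S_K$, and (S1) applies. ∎

### 4.2. The comparison

Fix $H\ne F$. Let $\mathcal D$ be the poset of closed graphic sets with span $F$. A *flat* of $\Delta\in\mathcal D$ is the span of a subset of $\Delta$.

Let $s\in Z_H$ satisfy $K_s=H$, and identify $F\cdot o=F/H$. The closure of each component of $T_s-F\cdot o$ is a finite tree with its leaves in $F/H$. Choose one such tree in each orbit, with a leaf at $o$. By Bass–Serre theory, representatives of their other leaves form an $H$-basis. So the leaf sets are the blocks of $\mathrm{Cay}(\Delta_s)$ for some $\Delta_s\in\mathcal D$.

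For $\Delta\in\mathcal D$, let $Z_\Delta\subseteq Z_H$ consist of all faces of the systems $s$ with $K_s=H$ and $\Delta_s\subseteq\Delta$.

**Lemma 4.2.** *Let $\Delta\in\mathcal D$.*

(a) *If $s\in Z_\Delta$, then $K_s$ is a flat of $\Delta$. If $K_s=H$, then $\Delta_s\subseteq\Delta$.*

(b) *If $K\ne F$ is a flat of $\Delta$, then $Z_K\cap Z_\Delta$ is contractible. In particular $Z_\Delta$ is contractible.*

*Proof.* Let $A_1,\dots,A_t$ represent the orbits of blocks of $\mathrm{Cay}(\Delta)$. Suppose $K_s=H$ and $\Delta_s\subseteq\Delta$. Since $\mathrm{Cay}(\Delta_s)$ is connected, so is its restriction to each $A_i$. Thus $T_s$ is obtained from $\mathrm{Cay}(\Delta)$ by equivariantly replacing each $A_i$ with a finite tree whose vertex set contains $A_i$ and whose other vertices have valence at least $3$. By (S3), every choice of such trees occurs.

Each edge of such a tree gives a bipartition of $A_i$. This identifies the trees with the families of pairwise compatible bipartitions that separate all points of $A_i$. (Two bipartitions are *compatible* if a part of one is disjoint from a part of the other.) Any compatible family extends to a separating one.

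Collapsing all edge orbits but one gives a tree that depends only on the corresponding bipartition, and from which that bipartition can be recovered. By (S3), $Z_\Delta$ is therefore the join, over $i$, of the complexes of compatible families of bipartitions of $A_i$.

For $s\in Z_\Delta$, two points of $A_i$ have the same image in $T_s$ exactly when no bipartition in $s$ separates them. The group $K_s$ is the span of the classes of these pairs, so it is a flat. If $K_s=H$, then $s$ separates all points, and so $\Delta_s\subseteq\Delta$. This proves (a).

Now let $K=\langle\sigma\rangle$ with $\sigma\subseteq\Delta$. A system $s\in Z_\Delta$ lies in $Z_K$ if and only if each of its bipartitions has parts that are unions of components of $\mathrm{Cay}(\sigma)|_{A_i}$. As $K\ne F$, some $A_i$ has at least two components. The bipartition that splits off one of them is a cone point of $Z_K\cap Z_\Delta$. ∎

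**Theorem 4.3.** *If $H\ne F$, then $\mathcal A(F,H)$ is contractible.*

*Proof.* We use induction on the corank. Let $\mathcal K$ be the poset of free factors strictly between $H$ and $F$. Define a complex $E$ on the vertex set $\mathcal K\sqcup\mathcal D$. A simplex is the union of a chain in $\mathcal K$ and a chain in $\mathcal D$, such that every member of the first is a flat of every member of the second. (A similar intermediate object appears in [BMP].)

We use the following form of [Q, Corollary 1.8]. Let $X$ be a complex with a subcomplex $X_e$ for each vertex $e$ of $E$. Then $X\simeq E$, provided that:

1. $\bigcap_{e\in\varepsilon}X_e$ is contractible for every simplex $\varepsilon$ of $E$;
2. for every simplex $x$ of $X$, the full subcomplex $E_x$ on $\{e:x\in X_e\}$ is contractible.

First take $X=\mathcal A(F,H)$, with $X_K=\mathcal A(K,H)$ and $X_\Delta$ the full simplex on $\Delta$. Each intersection in (1) is either some $\mathcal A(K,H)$, which is contractible by induction, or a nonempty simplex. If $\langle\sigma\rangle=F$, then $\bar\sigma$ is a cone point of $E_\sigma$. Otherwise $\langle\sigma\rangle$ is a cone point. Hence $\mathcal A(F,H)\simeq E$.

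Next take $X=Z_H$, with the subcomplexes $Z_K$ and $Z_\Delta$. These decrease with $K$ and increase with $\Delta$. So (1) holds by Lemmas 4.1 and 4.2(b). By Lemma 4.2(a), $E_s$ has the cone point $\Delta_s$ if $K_s=H$, and the cone point $K_s$ otherwise. Hence $E\simeq Z_H$, which is contractible by Lemma 4.1. ∎

## 5. The links are highly connected

**Theorem 5.1.** *Let $\tau$ be a nonempty closed graphic set, with $m=m(\tau)$ and $t=t(\tau)$. Then*
$$\kappa\big(\operatorname{lk}(\tau,\mathcal A(F,H))\big)\ge2m+t-1.$$

*Proof.* We use induction on $2m+t$, for all $H$ simultaneously. Write $L$ for the link.

**Case $t=1$.** We may assume $m\ge1$. Let $K=\langle\tau\rangle$, and let $V$ be a block of $\mathrm{Cay}(\tau)$ containing $H$. The components of $\mathrm{Cay}(\tau)$ are the fibres of $q\colon F/H\to F/K$, and its blocks are the translates of $V$.

Let $\sigma\in L$. By Lemma 2.2, $\tau\cup\sigma\subseteq\Delta(X)$ for an $H$-basis $X$ with $V=\{H,x_1H,\dots,x_kH\}$. The remaining $x_i$ form a $K$-basis, and every edge of $\sigma$ has an end outside $V$. So $[y]_H\mapsto[y]_K$ defines a simplicial map $L\to\mathcal A(F,K)$. Composing with closure, we get a map $f$ from the face poset of $L$ to $\mathcal P(F,K)$.

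Fix $z\in\mathcal P(F,K)$. Let $B_1,\dots,B_b\subseteq F/K$ represent the orbits of blocks of $\mathrm{Cay}(z)$, and put $a=\operatorname{rk}z=\sum(|B_i|-1)$. Let $\tau_i$ be the restriction of $\mathrm{Cay}(\tau)$ to $q^{-1}(B_i)$. It has $|B_i|$ components.

The group $F$ permutes the blocks of $\mathrm{Cay}(z)$ freely. Therefore each $H$-class lying over an element of $z$ is the class of exactly one pair of vertices in different components of some $\tau_i$. A finite set $\sigma$ of such classes is thus the same as a family of sets of edges $\sigma_i$ on the $q^{-1}(B_i)$.

**Claim.** *The set $\tau\cup\sigma$ is graphic if and only if, for every $i$, no block of $\tau_i\cup\sigma_i$ contains two blocks of $\tau_i$.*

If $\tau\cup\sigma$ is graphic, no block of its Cayley graph has two edges of the same class. This gives necessity.

Conversely, assume the condition. Let $D$ be a block of $\tau_i\cup\sigma_i$ that contains an edge of $\sigma_i$. If $D$ contains two vertices of a component of $\tau_i$, it contains every block of $\tau_i$ crossed by a simple path between them. So $D$ meets each component in at most one vertex, except that it may meet one component in a translate of $V$.

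Choose $g_D\in F$ with $g_DH\in D$, and with $g_DV\subseteq D$ in the exceptional case. Let $Y_D$ contain one representative of each vertex of $g_D^{-1}D$ outside $K/H$. The pairs $\{g_DH,g_DyH\}$, for $y\in Y_D$, project to a star in $B_i$.

These stars are edge-disjoint and their union is a forest. Otherwise we could lift the edges of a cycle, possibly of length two, and connect consecutive lifts by paths in $\tau_i$. This would give a cycle in $\overline{\tau_i\cup\sigma_i}$ with edges in two different blocks, which is impossible.

Lemma 2.3(b), applied over $K$ to the empty graphic set, now shows that the $Y_D$ together form a partial $K$-basis. Add representatives of $V-\{H\}$ and extend to an $H$-basis $X$. Then $V$ and all the sets $g_D^{-1}D$ lie in $\{H\}\cup\{xH:x\in X\}$. Hence $\tau\cup\sigma\subseteq\Delta(X)$, which proves the Claim.

By the Claim, $f/z$ is the join of the complexes $\mathcal N(\tau_i,R_i)$, where $R_i$ is the set of all blocks of $\tau_i$ and the definition is extended verbatim to infinite graphs. (An edge within a component of $\tau_i$ would merge two blocks, so it is never a vertex of this complex.) Each of these complexes is the directed union of the subcomplexes obtained by replacing every component of $\tau_i$ with a finite connected union of its blocks. Theorem 3.4 gives
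$$\kappa(f/z)\ge\sum_i2(|B_i|-1)=2a.$$

Since $1\le b\le a$, the induction hypothesis applies to $z$ and gives
$$\kappa(\mathcal P(F,K)_{>z})\ge2(m-a)+b-1\ge2(m-a).$$
By Lemma 3.1, $f$ is $(2m-1)$-connected. Its target is contractible by Theorem 4.3, so $\kappa(L)\ge2m$.

**Case $t\ge2$.** Put $d=2m+t-1$ and $P=\mathcal P(F,H)_{>\tau}\simeq L$. Choose blocks $V_1,V_2$ of $\mathrm{Cay}(\tau)$ that contain $H$ and lie in different orbits. Let $Q\subseteq P$ consist of those $\sigma$ for which the blocks of $\mathrm{Cay}(\sigma)$ containing $V_1$ and $V_2$ lie in different orbits.

Choose $y_iH\in V_i-\{H\}$ and let $e=[y_1^{-1}y_2]$. By Lemma 2.2, $e\notin\tau$, and $\sigma\cup\{e\}$ is graphic for $\sigma=\tau$ and for every $\sigma\in Q$. So $P$ is nonempty, and the inequalities
$$\sigma\le\overline{\sigma\cup\{e\}}\ge\overline{\tau\cup\{e\}}$$
show that the inclusion $Q\to P$ is null-homotopic.

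We apply Lemma 3.1 to this inclusion. The fibre over $\Delta\in Q$ is a cone. For $\Delta\notin Q$, the fibre has $\kappa\ge\rho(\Delta)-\rho(\tau)-1$ by Corollary 3.5. By (2.1), (2.2) and induction,
$$\kappa(P_{>\Delta})\ge d-(\rho(\Delta)-\rho(\tau)).$$
The two bounds add up to $d-1$, so the inclusion is surjective on $\pi_i$ for $i\le d-2$. Since it is null-homotopic, $\kappa(P)\ge d$. ∎

## 6. $\mathrm{PB}_r(\mathbb F_n)$ is Cohen–Macaulay for $r\le n-1$

For a graphic set $\tau$, possibly empty, let $L(\tau)$ be its link in $\mathcal A(F,H)$. For $s\ge0$ put
$$L_s(\tau)=\{\sigma\in L(\tau):\nu(\tau\cup\sigma)\le\nu(\tau)+s\}.$$
The link of $\tau$ in $\mathcal A_r(F,H)$ is $L_{r-\nu(\tau)}(\tau)$.

**Proposition 6.1.** *The complex $\mathcal A_0(F,H)$ is Cohen–Macaulay of dimension $n-1$. For all $\tau$ and $s\geq0$, the inclusion $L_s(\tau)\to L(\tau)$ is $(m(\tau)+s-1)$-connected.*

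*Proof.* We use induction on the corank $n$, the case $n=0$ being trivial. If $\tau\ne\emptyset$, Lemma 2.3(b) shows that $L_0(\tau)$ is an inflation of $\mathcal A_0(F,\langle\tau\rangle)$. By induction and Lemma 3.2,
$$L_0(\tau)\text{ is }(m(\tau)-1)\text{-spherical}. \tag{6.1}$$

Now let $\tau$ be arbitrary, put $m=m(\tau)$, and let $s\ge1$. For $\sigma\in L_s(\tau)-L_{s-1}(\tau)$, let $\gamma\ne\emptyset$ be the set of edges of $\sigma$ that lie on a cycle of $\tau\cup\sigma$. These are the elements of $\sigma$ whose removal lowers the nullity. The simplices with a given $\gamma$ are the unions $\gamma\cup\lambda$ with $\lambda$ empty or in $L_0(\tau\cup\gamma)$.

Thus $L_s(\tau)$ is obtained from $L_{s-1}(\tau)$ by attaching $\gamma*L_0(\tau\cup\gamma)$ along $\partial\gamma*L_0(\tau\cup\gamma)$, for each such $\gamma$. If $m'=m(\tau\cup\gamma)$, then $|\gamma|=m-m'+s$. By (6.1), the attaching complex has
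$$\kappa\ge(|\gamma|-1)+m'=m+s-1.$$
So $L_{s-1}(\tau)\to L_s(\tau)$ is $(m+s-2)$-connected by (∗). This proves the second assertion.

Taking $\tau=\emptyset$ and $s=0$, Theorem 4.3 gives $\kappa(\mathcal A_0(F,H))\ge n$. Together with (6.1), this proves the first assertion. ∎

**Theorem 6.2.** *Let $H$ have corank $n\ge1$ and let $0\le r\le\binom n2$. Then $\mathcal A_r(F,H)$ is $(n+r-1)$-spherical. It is Cohen–Macaulay if and only if $r\le n-1$.*

*Proof.* A graph on $n+1$ vertices with Betti number at most $r$ extends to a connected one with Betti number $r$. So every maximal simplex has $n+r$ vertices.

Let $\tau$ be a simplex or the empty set, and put $m=m(\tau)$ and $s=r-\nu(\tau)$. Its link $L_s(\tau)$ has dimension $m+s-1$. By Proposition 6.1, this link is spherical if and only if
$$\kappa(L(\tau))\ge m+s. \tag{6.2}$$
For $\tau=\emptyset$ this holds by Theorem 4.3, which proves the first assertion. It also holds if $\tau$ is not closed, since $L(\tau)$ is then a cone.

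Suppose that $r\le n-1$ and that $\tau$ is nonempty and closed, with blocks of sizes $a_1+1,\dots,a_t+1$. Then
$$\nu(\tau)+t=\sum_i\left(\binom{a_i}2+1\right)\ge\sum_ia_i=n-m.$$
Hence $m+s\le m+n-1-\nu(\tau)\le2m+t-1$, and (6.2) follows from Theorem 5.1.

Suppose instead that $r\ge n$, so that $n\ge3$. Let $\tau=\{[x_1],\dots,[x_n]\}$ for an $H$-basis. The function $\rho$ is strictly increasing and takes values in $\{n+1,\dots,2n-1\}$ on $\mathcal P(F,H)_{>\tau}$. So this poset has dimension at most $n-2$.

For nonzero $\varepsilon\in\{0,1,-1\}^{n-1}$, let $\Delta_\varepsilon$ be the union of $\tau$ and the classes of all pairs in
$$\{H,x_nH\}\cup\{x_i^{\varepsilon_i}H:\varepsilon_i\ne0\}.$$
This is a closed graphic set. Abelianizing shows that, for $i<n$ and $\delta=\pm1$, it contains $[x_n^{-1}x_i^{\delta}]$ if and only if $\delta=\varepsilon_i$. So the $\Delta_\varepsilon$ form a copy of the face poset of the boundary of an $(n-1)$-dimensional cross-polytope.

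An $(n-2)$-sphere in a complex of dimension at most $n-2$ is homologically nontrivial. Hence $\kappa(L(\tau))<n\le r$, and (6.2) fails. ∎

**Corollary 6.3.** *For $n\geq1$ and $0\le r\le\binom n2$, the complex $\mathrm{PB}_r(\mathbb F_n)$ has dimension $n+r-1$. It is Cohen–Macaulay if and only if $r\le n-1$.*

*Proof.* The map $x\mapsto[x]=\{x,x^{-1}\}$ exhibits it as an inflation of $\mathcal A_r(\mathbb F_n,1)$. Apply Lemma 3.2 and Theorem 6.2. ∎

## 7. Two applications

From now on $H=1$ and $F=\mathbb F_n$, with $n\ge2$.

### 7.1. Augmented frames

Let $\mathrm{BA}(\mathbb F_n)$ be the complex with simplices
$$\{[x_1],\dots,[x_k]\}\quad\text{and}\quad\{[x_1x_2],[x_1],[x_2],\dots,[x_k]\},$$
where $\{x_1,\dots,x_k\}$ is a partial basis. It is the analogue of the complex of Church and Putman [CP]. It is the subcomplex of $\mathcal A_1(F,1)$ in which the cycle, if there is one, is a triangle.

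**Corollary 7.1.** *$\mathrm{BA}(\mathbb F_n)$ is Cohen–Macaulay of dimension $n$.*

*Proof.* Every maximal simplex has $n+1$ vertices. If $\tau$ contains a triangle, its link is $L_0(\tau)$, which is spherical by (6.1).

Let $\tau$ be a forest, possibly empty. Let $L^k\subseteq L_1(\tau)$ consist of those $\sigma$ for which $\tau\cup\sigma$ has no cycle of length greater than $k$. Then $L^3$ is the link of $\tau$ in $\mathrm{BA}(\mathbb F_n)$, while $L^{n+1}=L_1(\tau)$ is spherical by Theorem 6.2.

For $k\ge4$, we obtain $L^k$ from $L^{k-1}$ by attaching complexes $\gamma*L_0(\tau\cup\gamma)$ along $W=\partial\gamma*L_0(\tau\cup\gamma)$, where $\gamma$ is the part outside $\tau$ of a $k$-cycle. Let $e$ be a chord of this cycle. For $\sigma\in W$, the graphic set $\tau\cup\sigma\cup\{e\}$ has at most one cycle, and that cycle is shorter than $k$. So the cone $e*W$ lies in $L^{k-1}$, and $L^k$ retracts onto $L^{k-1}$. Hence $L^3$ is a retract of $L_1(\tau)$ of the same dimension, and is spherical. ∎

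### 7.2. Partial decompositions

A *partial decomposition* of $F$ is a set of nontrivial subgroups that generate their free product, this product being a free factor of $F$. We put $y\le y'$ if every member of $y$ lies in a member of $y'$. The poset $\mathrm{PD}(F)$ is obtained by omitting $\emptyset$ and $\{F\}$.

We first need an estimate for intervals of block graphs. The case of the empty graph goes back to [BBLSW] and [T].

**Lemma 7.2.** *Let $\Delta$ be the complete graph on a finite set $A$ and let $\tau\subsetneq\Delta$ be a block graph. The open interval $(\tau,\Delta)$ of block graphs has $\kappa\ge D$, where $D=\rho(\Delta)-\rho(\tau)-1$.*

*Proof.* We use induction on the number of missing edges.

Suppose that $\tau$ has at least two blocks, and choose two of them. The poset $Q$ of Corollary 3.5 has $\kappa\ge D$. For $\Gamma\in(\tau,\Delta)-Q$, the same corollary and induction give $\kappa(Q_{<\Gamma})+\kappa((\Gamma,\Delta))\ge D-1$. By Lemma 3.1, the inclusion $Q\to(\tau,\Delta)$ is surjective on $\pi_i$ for $i\le D-2$, and the bound follows.

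Otherwise $\tau$ has an isolated vertex $v$. The interval is homotopy equivalent to the complex $\mathcal T$ of sets $\sigma$ of missing edges with $\overline{\tau\cup\sigma}\ne\Delta$. If $\tau$ is complete on $A-v$, then either $|A|=2$ and $D=0$, or $D=1$ and $\mathcal T\neq\emptyset$. Assume it is not, and let $\mathcal T'$ be the corresponding complex on $A-v$.

Write $\mathcal T=U_1\cup U_2$. Here $U_1$ consists of the simplices whose restriction $\alpha$ to $A-v$ is empty or in $\mathcal T'$, and $U_2$ of those with at most one edge at $v$. The complex $U_2$ is a cone.

The complex $U_1$ is contractible by the first paragraph of the proof of Lemma 3.3. Indeed, the complex $\Phi(\alpha)$ of allowed sets of neighbours of $v$ is a simplex if $\tau\cup\alpha$ is disconnected on $A-v$, and otherwise it is a cone with apex any cut vertex.

Finally, $U_1\cap U_2$ is the join of $\mathcal T'$ with the discrete set $A-v$. Thus $\kappa(\mathcal T)\ge\kappa(\mathcal T')+2\ge D$. ∎

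**Corollary 7.3.** *$\mathrm{PD}(\mathbb F_n)$ is Cohen–Macaulay of dimension $2n-3$.*

*Proof.* Adjoin $\emptyset$ and $\{F\}$, and put $\rho(y)=\sum_{K\in y}(2\operatorname{rk}K-1)$. This function is strictly increasing. Any $y<y'$ are joined by steps that raise $\rho$ by one, each adding a member of rank one or merging two members. So we must show that $\kappa((y,y'))\ge\rho(y')-\rho(y)-1$.

The interval $[y,y']$ is the product, over $K\in y'$, of intervals with top element $\{K\}$ in the corresponding posets for $K$. The proper part of a product of two nontrivial intervals is the suspension of the join of their proper parts [W]. It therefore suffices to prove, for every $F$ and every $y\neq\{F\}$, that
$$\kappa((y,\{F\}))\ge D:=2n-2-\rho(y).$$
We use downward induction on $\rho(y)$.

By Lemma 2.2, the spans of the blocks of a closed graphic set $\sigma$ form a partial decomposition $\delta(\sigma)$. The map $\delta$ preserves the order and $\rho$. Choose $\tau$ with $\delta(\tau)=y$, and let $P=\mathcal P(F,1)_{>\tau}$. By Theorems 4.3 and 5.1, $\kappa(P)\ge D+1$.

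Remove from $P$ the maximal elements $\Delta(X)$ to get $P'$. Then $P$ is obtained from $P'$ by coning off the intervals $(\tau,\Delta(X))$, which have $\kappa\ge D$ by Lemma 7.2. Hence $\kappa(P')\ge D$ by (∗).

Now consider $\delta\colon P'\to(y,\{F\})$. By Lemmas 2.2 and 2.3(a), the fibre over $y'$ is homotopy equivalent to the join, over $K\in y'$, of the links in $\mathcal A(K,1)$ of the part of $\tau$ lying in $K$. By Theorems 4.3 and 5.1, it has $\kappa\ge\rho(y')-\rho(y)$. By induction, $\kappa((y',\{F\}))\ge2n-2-\rho(y')$. So $\delta$ is $(D-1)$-connected by Lemma 3.1, and the result follows. ∎
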